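\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[round]{natbib}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\Sall}{\widehat\Sigma_{\rm all}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\title{On the regret in adversarial linear Markov decision processes\\ with bandit feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study episodic reinforcement learning in a linear Markov decision process with unknown transitions, when the losses are chosen by an oblivious adversary and revealed only along the trajectory. It has been an open question whether a polynomial-time algorithm can have regret of order $\sqrt T$ over $T$ episodes; the best rate known to us is $T^{3/4}$. We give such an algorithm. Its expected regret is at most $H^{5/2}\sqrt{dT\log A}$, up to logarithmic factors in $T$, where $H$ is the horizon, $d$ the dimension and $A$ the number of actions. The dependence on $d$, $A$ and $T$ is optimal up to these factors. The same bound removes the extra square root of the number of states in the tabular problem, and gives the minimax rate for adversarial linear contextual bandits. The main tool comes from regression with partial labeling: a Gram matrix that pools labeled and unlabeled features.
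\end{abstract}

\section{Introduction}

We consider the problem of controlling an episodic Markov decision process (MDP) whose losses change arbitrarily between episodes. The state space $\mathcal S$ is a measurable space, the action set is $\{1,\dots,A\}$ with $A\ge2$, and an episode has $H$ stages. A policy $\pi$ generates a trajectory $\tau=(s_1,a_1,\dots,s_H,a_H)$ according to
\[
s_1\sim P_0,\qquad a_h\sim\pi_h(\cdot\,|s_h),\qquad s_{h+1}\sim P_h(\cdot\,|s_h,a_h).
\]
The learner does not know $P_0,\dots,P_{H-1}$ and has no simulator. Before the interaction starts, an adversary fixes measurable loss functions $\ell_{t,h}(s,a)\in[0,1]$ for the episodes $t=1,\dots,T$. In episode $t$, the learner follows a policy $\pi_t$ and observes the trajectory and the $H$ losses incurred along it. This is \emph{bandit feedback}. The goal is to keep small the expected regret
\[
\Reg_T=\sup_{\pi^\star}\ \E\sum_{t=1}^T\big(V_t(\pi_t)-V_t(\pi^\star)\big),
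\qquad V_t(\pi)=\E^{\pi}\sum_{h=1}^H\ell_{t,h}(s_h,a_h).
\]

To cope with large state spaces, the learner is given measurable feature maps $\phi_h(s,a)\in\R^d$. We work under the two assumptions that define a \emph{linear MDP} \citep{JYWJ20}.
\begin{description}
\item[(A1)] For all $t$ and $h$, there is $\theta_{t,h}\in\R^d$ such that $\ell_{t,h}=\phi_h^\top\theta_{t,h}$.
\item[(A2)] For all $h<H$ and every bounded measurable $v:\mathcal S\to\R$, there is $w\in\R^d$ such that $P_hv=\phi_h^\top w$, where $P_hv(s,a)=\int v(s')P_h(ds'|s,a)$.
\end{description}
It is customary to bound the norms of $\phi_h$, $\theta_{t,h}$ and $w$ as well. We will not need such bounds.

In this setting, \citet{LWZ24} obtained regret of order $\sqrt T$ with an inefficient algorithm and of order $T^{3/4}$ with an efficient one. They left open whether one algorithm can be both efficient and rate optimal.

The difficulty lies in a regression problem. At a given stage, episode $t$ provides one feature vector $X_t$ and one label $Y_t$, with $\E[Y_t|X_t]=X_t^\top q_t$, and the vector $q_t$ changes with $t$. If the Gram matrix $\Sigma=\E[X_tX_t^\top]$ were known and invertible, $\Sigma^{-1}X_tY_t$ would estimate $q_t$ without bias. The usual substitute for $\Sigma$ is computed from $m$ separate episodes, and its error, of order $m^{-1/2}$, is charged to the regret as a bias. Since the policy moves appreciably in about $\sqrt T$ episodes, this accounting leads to $T\cdot T^{-1/4}$.

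We treat this regression as a problem with \emph{partial labeling}. For the purpose of estimating $q_t$, the other episodes are unlabeled features, because their labels concern other vectors. For a sample of $m$ features of which the first $n$ are labeled, \citet{BDGP18} proposed the estimator
\begin{equation}\label{eq:bdgp}
\widehat q\in\arg\min_{q\in\R^d}\Big\{q^\top\Sall\,q-\frac2n\sum_{i=1}^nY_iX_i^\top q+2\lambda\|q\|_1\Big\},
\qquad \Sall=\frac1m\sum_{i=1}^mX_iX_i^\top .
\end{equation}
The labels enter only through the linear term. The quadratic term pools all the features, and conditions on the design bear only on this pooled matrix. We use \eqref{eq:bdgp} with $n=1$ and $\lambda=0$. Because $\Sall$ contains the labeled feature itself, the estimator is \emph{exactly unbiased} in every direction spanned by the pool, whatever the value of $m$. Small pools can therefore serve frequent directions at once, while large pools serve rare directions later.

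This work makes three contributions.
\begin{itemize}
\item A polynomial-time algorithm with regret of order $\sqrt T$ for adversarial linear MDPs with bandit feedback, which answers the question above.
\item A regret bound proportional to $\sqrt{d\log A}$. It yields the optimal dependence on the number of states for tabular MDPs, and the minimax rate for linear contextual bandits with an unknown context distribution, both up to logarithmic factors.
\item Two elementary results on \eqref{eq:bdgp}, which replace all concentration bounds for Gram matrices and all estimation of the transitions.
\end{itemize}
Here is the main result in short form; the complete form is Theorem~\ref{th:main}.

\begin{theorem*}
Let (A1) and (A2) hold and set $L=2+\lceil\log_2T\rceil$. There is an algorithm that uses $O(T^2HAd^3L)$ arithmetic operations and feature evaluations, and satisfies
\begin{equation}\label{eq:main}
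\Reg_T\le 600\,H^2L^3\sqrt{(H+L)\,d\,T\log A}.
\end{equation}
\end{theorem*}

The bound holds for every $T$ and has no lower-order term. For a fixed horizon and $A<2^d$, it matches the lower bound $\sqrt{dT\log A}$ up to a power of $\log T$. We do not claim that the powers of $H$ and $L$ are optimal.

Section~\ref{sec:not} fixes the notation and Section~\ref{sec:rel} reviews earlier work. Section~\ref{sec:single} studies \eqref{eq:bdgp} with a single label. Section~\ref{sec:adv} presents the algorithm and the regret bounds. Section~\ref{sec:con} concludes, and Section~\ref{sec:proofs} contains the proofs.

\section{Notations}\label{sec:not}

We write $[k]=\{1,\dots,k\}$, $G^+$ for the Moore--Penrose inverse of $G$, and $\preceq$ for the semidefinite order. The symbol $\widetilde O$ hides logarithmic factors. We denote by $\Prob^\pi$ and $\E^\pi$ the law of, and the expectation over, a fresh trajectory of $\pi$; the symbols $\Prob$ and $\E$ refer to the whole interaction. We set $\clip_\Gamma(y)=\max\{-\Gamma,\min\{y,\Gamma\}\}$.

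A finite family $x_1,\dots,x_m\in\R^d$ \emph{covers} a vector $x$ if
\[
xx^\top\preceq G,\qquad\text{where } G=\sum_{i=1}^m x_ix_i^\top .
\]
Adding vectors to a family preserves this property, and zero vectors play no role in it. We will use the standard fact that, for $c>0$, one has $xx^\top\preceq cG$ if and only if $x$ is in the range of $G$ and $x^\top G^+x\le c$.

Given an integer $L$, a sequence whose length is a multiple of $L$ \emph{certifies} $x$ if, once it is cut into $L$ consecutive groups of equal size, every group covers $x$.

\section{Brief overview of related work}\label{sec:rel}

We recall the best bounds known to us in three settings and compare each of them with \eqref{eq:main}. None of them is used in our proofs.

For adversarial linear MDPs with bandit feedback and no simulator, efficient algorithms reached the rates $T^{14/15}$ \citep{LWL21}, $T^{8/9}$ \citep{DLWZ23} and $T^{6/7}$ \citep{SKM23}. An inefficient one reached $T^{4/5}$ \citep{KZWL23}. All of these rates were improved by the next result.

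\begin{theorem}[\citealp{LWZ24}]
Assume (A1), (A2) and the customary norm bounds. There is a computationally inefficient algorithm with regret $\widetilde O(\mathrm{poly}(d,H)\sqrt T)$, and a polynomial-time algorithm with regret $\widetilde O(\mathrm{poly}(d,H)\,T^{3/4})$.
\end{theorem}

Efficient algorithms with rate $\sqrt T$ were known when a simulator is available \citep{DLWZ23}, and when the whole loss function is revealed or the losses are stochastic \citep{SCKM24,CR24}. Inequality \eqref{eq:main} needs none of these relaxations. Its dependence on $d$ is of interest even for a fixed loss function. There, the bound $\widetilde O(d\sqrt{H^3T})$ of \citet{HZZG23} is optimal for exponentially many actions, and \eqref{eq:main} is smaller when $d$ is much larger than $H^2\log A$.

A tabular MDP with $S$ states at each stage is a linear MDP with $d=SA$.

\begin{theorem}[\citealp{JJLSY20}]\label{th:jin}
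In the tabular setting, there is a polynomial-time algorithm whose regret is $\widetilde O(H^2S\sqrt{AT})$ with high probability.
\end{theorem}

The known lower bound is of order $\sqrt{H^3SAT}$ \citep{DMKV21}, so that a factor $\sqrt S$ was unaccounted for. \citet{TCS25} removed it under full information. We remove it under bandit feedback. On the other hand, Theorem~\ref{th:jin} holds with high probability and has a better power of $H$.

For $H=1$, the state is a random set of at most $A$ feature vectors, drawn from an unknown distribution. This is the adversarial linear contextual bandit, first studied with a known distribution by \citet{NO20}.

\begin{theorem}[\citealp{LWZ23,EMOW25}]\label{th:ctx}
For $H=1$, there is an inefficient algorithm with regret $\widetilde O(d\sqrt T)$, and a polynomial-time algorithm with regret $\widetilde O(\min\{d^2\sqrt T,\sqrt{d^3T\log A}\})$.
\end{theorem}

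Our bounds improve on the efficient one by a factor $d$, and on the inefficient one when $\log A$ is much smaller than $d$. An advantage of \citet{EMOW25} is that their running time depends on the number of constraints describing the action set, and not on $A$.

Several parts of our algorithm are borrowed. Running exponential weights at every state goes back to \citet{EKM09}. Bonuses that move a cost from the comparator's state distribution to the learner's are due to \citet{LWL21}. Reference policies emulated by rejection sampling were used by \citet{SZ23}, who also exploit the fact that an estimated importance weight need only be accurate on average. The optimistic stopping at poorly covered pairs follows \citet{BT02} and \citet{CR24}. Related ideas are the replacement of inverse probabilities by waiting times \citep{NB16} and the analysis of action-dependent delays \citep{HC22}. The leverage argument in Proposition~\ref{pr:cert} is that of \citet{FW02}, and the martingale on permutations in Proposition~\ref{pr:unb} is that of \citet{Mau79}. What we add is the use of \eqref{eq:bdgp} as an unbiased loss estimator on a hierarchy of pools, with the pool size for each state-action pair chosen from unlabeled data.

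\section{Risk bounds in the single-label setting}\label{sec:single}

Let $\mathcal X\subset\R^d$, $R>0$, and let $q_1,\dots,q_m$ be fixed vectors such that $0\le z^\top q_i\le R$ for all $z\in\mathcal X$ and $i\in[m]$. We observe independent pairs $(X_i,Y_i)$ such that
\[
X_1,\dots,X_m\ \text{are i.i.d.\ in }\mathcal X,\qquad Y_i\in[0,R],\qquad \E[Y_i|X_i]=X_i^\top q_i .
\]
When $i$ is the only labeled point and $\lambda=0$, a solution of \eqref{eq:bdgp} is $\widehat q_i=\Sall^+X_iY_i$. We put
\[
\widehat q=\frac1m\sum_{i=1}^m\widehat q_i=\Big(\sum_{i=1}^mX_iX_i^\top\Big)^+\sum_{i=1}^mX_iY_i,
\qquad \bar q=\frac1m\sum_{i=1}^mq_i .
\]
Thus the average of the $m$ single-label estimators is the least squares estimator, although no common regression vector exists.

\begin{proposition}\label{pr:unb}
Fix $x\in\mathcal X$. Let $\cM$ be the $\sigma$-field generated by the unordered sample $\{X_1,\dots,X_m\}$, and let $\mathscr C\in\cM$ be the event that this sample covers $x$. On $\mathscr C$, for all $i\in[m]$ and $u>0$,
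\[
\E[x^\top\widehat q_i\,|\,\cM]=x^\top q_i,\qquad
\Prob\big(|x^\top(\widehat q-\bar q)|>u\,\big|\,\cM\big)\le2\exp\Big(-\frac{2u^2}{5R^2}\Big).
\]
Consequently, for $L\ge1$ and $\Gamma=3R\sqrt L$,
\begin{equation}\label{eq:bias}
\big|\E[\clip_\Gamma(x^\top\widehat q)]-x^\top\bar q\big|\le\Gamma\big(4^{-L}+2\,\Prob(\mathscr C^c)\big).
\end{equation}
\end{proposition}

Nothing is assumed about the law of the features, and $\Sall$ may be singular or far from its mean. The only condition on the design is the event $\mathscr C$. It involves no label, so it can be tested in advance on unlabeled data. In the next statement, zero vectors stand for episodes that are not available for a given pool.

\begin{proposition}\label{pr:cert}
Let $\nu$ be a probability measure on $\R^d$, let $\rho\in(0,1]$, and let $n$ be a multiple of $L$. Let $U=(U_1,\dots,U_n)$ and $U'=(U'_1,\dots,U'_n)$ consist of $2n$ independent vectors with law $(1-\rho)\delta_0+\rho\nu$.
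\begin{enumerate}
\item[(a)] For every $x\in\R^d$, \ $\Prob(U\text{ certifies }x\text{ and }U'\text{ does not cover }x)\le4^{-L}$.
\item[(b)] If $X\sim\nu$ is independent of $U$, then $\Prob(U\text{ does not certify }X)\le2dL^2/(\rho n)$.
\end{enumerate}
\end{proposition}

Part (a) is pointwise in $x$, so it applies to states that the comparator visits and the learner does not. Part (b) says that the features met by the learner rarely need a large pool.

\section{Regret bounds in the adversarial setting}\label{sec:adv}

\paragraph{The algorithm.}
Let $L=2+\lceil\log_2T\rceil$. The algorithm has one parameter, an integer $J\ge0$ such that $N:=2^JL\le T$. In particular, $J\le L-2$. We set
\[
n_j=2^jL,\qquad \rho=\frac1{2L},\qquad \Gamma=12H\sqrt L,\qquad \Lambda=\frac\Gamma\rho=24HL^{3/2},\qquad \eta=\frac1{4\Lambda^2N}.
\]
The episodes are divided into consecutive \emph{epochs} of length $N$, indexed by $r$. For each $j\in\{0,\dots,J\}$, every epoch is divided into consecutive \emph{$j$-blocks} of length $n_j$. The first policy $\pi_1$ is uniform. The \emph{reference policies} are $\mu_1=\pi_1$ and $\mu_{r+1}=\pi_{(r-1)N+1}$, the policy that opens epoch $r$. Some episodes will be \emph{recorded}, with a type in $\{\star,0,1,\dots,L-2\}$, and the others are forgotten. Epoch $r$ proceeds as follows.

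\begin{description}
\item[Step 1 (waiting times, at the start of the epoch).] If $r=1$, put $D_{r,h}\equiv\infty$. Otherwise, for each $h$, let $U_i$ be the stage-$h$ feature of the $i$-th episode of epoch $r-1$ if that episode was recorded with type $\star$, and let $U_i=0$ if not. Let $D_{r,h}(s,a)$ be the smallest $n_j$, $j\le J$, such that $(U_1,\dots,U_{n_j})$ certifies $\phi_h(s,a)$, with $D_{r,h}(s,a)=\infty$ if there is none. In both cases, define
\[
\chi_{r,h}(s,a)=\ind\{D_{r,h}(s,a)<\infty\},\qquad
b_{r,h}(s)=\frac1N\sum_{a:\,\chi_{r,h}(s,a)=1}\mu_{r,h}(a|s)\,D_{r,h}(s,a)\in[0,1].
\]

\item[Step 2 (play and thinning).] In episode $t$, follow $\pi_t$ and draw a type $Z_t$ uniformly among the $L$ possible ones. Let $\mu=\mu_{r+1}$ if $Z_t=\star$ and $\mu=\mu_r$ otherwise. Record the episode with probability
\[
\frac12\prod_{h=1}^H\frac{\mu_h(a_h|s_h)}{\pi_{t,h}(a_h|s_h)} .
\]
This number is at most one by Lemma~\ref{lem:stab}.

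\item[Step 3 (labels).] If episode $t$ is recorded with a type other than $\star$, put $X_{t,h}=\phi_h(s_h,a_h)$, $Y_{t,H}=\ell_{t,H}(s_H,a_H)$ and, for $h=H,\dots,2$,
\[
Y_{t,h-1}=\ell_{t,h-1}(s_{h-1},a_{h-1})+1-b_{r,h}(s_h)+\frac{\pi_{t,h}(a_h|s_h)}{\mu_{r,h}(a_h|s_h)}\,\chi_{r,h}(s_h,a_h)\,Y_{t,h}.
\]

\item[Step 4 (update).] For a $j$-block $B$, let $I_B$ be the set of its episodes recorded with type $j$. When $B$ ends, let $\widehat q_{B,h}$ be the estimator $\widehat q$ of Section~\ref{sec:single} computed from $(X_{t,h},Y_{t,h})_{t\in I_B}$, with $\widehat q_{B,h}=0$ if $I_B$ is empty. Put
\[
\widehat g_{B,h}(s,a)=\frac{|I_B|}\rho\,\clip_\Gamma\big(\phi_h(s,a)^\top\widehat q_{B,h}\big).
\]
Let $g_{t,h}(s,a)=\widehat g_{B,h}(s,a)$ if $t$ is the last episode of a $j$-block $B$ and $D_{r,h}(s,a)=n_j$. Let $g_{t,h}(s,a)=0$ otherwise. After every episode $t$, set
\[
\pi_{t+1,h}(a|s)\propto\pi_{t,h}(a|s)\exp\big(-\eta\,g_{t,h}(s,a)\big).
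\]
\end{description}

In words, a pair $(s,a)$ is updated once every $D(s,a)$ episodes, from a pool just large enough to cover its feature. The wait costs about $\eta\Lambda^2D(s,a)$ per episode. The bonus $b$ moves this cost to the learner's own distribution, under which the finite values of $D$ have mean $\widetilde O(d)$. Pairs with $D=\infty$ are treated as ending the episode at no loss. The thinning makes the features of a block identically distributed although the policy moves. The types ensure that a pool influences nothing before its block ends.

\begin{theorem}\label{th:main}
Let (A1) and (A2) hold. For every admissible $J$, the algorithm satisfies
\begin{equation}\label{eq:full}
\Reg_T\le2306\,H^3L^3N\log A+\frac{16\,H(H+L)L^3\,dT}N+14\,H^2L^3 .
\end{equation}
Let $N^\star=\frac1{12H}\big((H+L)dT/\log A\big)^{1/2}$. If $L\le N^\star\le T$, then \eqref{eq:main} holds for the largest $J$ such that $N\le N^\star$. Otherwise, \eqref{eq:main} holds for any algorithm. The total number of arithmetic operations (exponentials included) and feature evaluations is $O(T^2HAd^3L)$.
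\end{theorem}

\paragraph{Tabular and contextual cases.}
Taking indicator features in the first case and $H=1$ in the second gives the following statement.

\begin{cor}\label{cor:tab}
In polynomial time, one can achieve
\begin{enumerate}
\item[(a)] $\Reg_T\le600\,H^2L^3\sqrt{(H+L)\,SAT\log A}$ for tabular MDPs with $S$ states at each stage;
\item[(b)] $\Reg_T\le600\,L^3\sqrt{(1+L)\,dT\log A}$ for adversarial linear contextual bandits.
\end{enumerate}
\end{cor}

Up to logarithmic factors, the bound in (a) exceeds the lower bound $\sqrt{H^3SAT}$ only by a factor $H$. It improves on the order of Theorem~\ref{th:jin} as soon as $S$ is larger than $H$, again up to such factors.

\paragraph{Large action sets.}
The factor $\log A$ can always be replaced by $dL$.

\begin{cor}\label{cor:net}
Under (A1) and (A2), there is an algorithm, polynomial in $d$, $A$, $H$ and $T$, such that $\Reg_T\le600\,H^2L^{7/2}\,d\sqrt{(H+L)T}+H^2$.
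\end{cor}

\paragraph{Optimality.}
The next bound is a routine variant of the hypercube construction of \citet{DHK07}. We include it to make the comparison with \eqref{eq:main} precise.

\begin{proposition}\label{pr:low}
Let $k=\lfloor\log_2A\rfloor\le d-1$ and $T\ge dk$. For every $H$ and every algorithm, there is an instance satisfying (A1) and (A2) on which $\Reg_T\ge\frac1{23}\sqrt{(d-1)kT}$.
\end{proposition}

\section{Conclusion}\label{sec:con}

We have shown that the rate $\sqrt T$ is attainable in polynomial time for adversarial linear MDPs with bandit feedback, with the right dependence on the dimension and on the number of actions. The Gram matrix of the current policy need not be estimated accurately. It is enough to invert an empirical Gram matrix that contains the labeled feature, and to check on unlabeled features that it will cover the direction of interest.

The result has limitations. The bounds are in expectation. The adversary must be oblivious, since one that sees the trajectories could destroy the symmetry behind Proposition~\ref{pr:unb}. The running time is polynomial in $A$ and not in $\log A$. Finally, the optimal power of $H$ and the exact logarithmic factors remain open.

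\section{Proofs}\label{sec:proofs}

We first record the classical inequality for exponential weights.

\begin{lemma}\label{lem:hedge}
Let $p_1$ be uniform on $[A]$ and $p_{t+1}(a)\propto p_t(a)\exp(-\eta g_t(a))$, where $\eta|g_t(a)|\le1$. For every probability vector $p^\star$,
\[
\sum_{t}\sum_a\big(p_t(a)-p^\star(a)\big)g_t(a)\le\frac{\log A}\eta+\eta\sum_t\sum_ap_t(a)g_t(a)^2 .
\]
\end{lemma}

\begin{proof}
Let $W_t=\sum_ap_t(a)\exp(-\eta g_t(a))$. Since $e^{-y}\le1-y+y^2$ for $|y|\le1$, we have $\log W_t\le\sum_ap_t(a)\big(-\eta g_t(a)+\eta^2g_t(a)^2\big)$. On the other hand, $\prod_tW_t\ge A^{-1}\exp(-\eta\sum_tg_t(a))$ for every $a$. Take logarithms, average with respect to $p^\star$, and combine the two bounds.
\end{proof}

\subsection{Proofs for the single-label setting}

\begin{proof}[Proof of Proposition~\ref{pr:unb}]
We work conditionally on $\cM$, on the event $\mathscr C$. Let $z_1,\dots,z_m$ be the points of the unordered sample, let $G=\sum_lz_lz_l^\top$, and put $\alpha_l=x^\top G^+z_l$. Number the points so that $|\alpha_1|\ge\dots\ge|\alpha_m|$. Since $x$ is covered,
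\begin{equation}\label{eq:alpha}
\sum_l\alpha_lz_l=GG^+x=x,\qquad \sum_l\alpha_l^2=x^\top G^+x\le1 .
\end{equation}
The features being i.i.d., we may write $X_{\kappa(l)}=z_l$ with $\kappa$ a uniform random permutation of $[m]$. Given $\kappa$, the labels are independent, and $Y_{\kappa(l)}$ has mean $z_l^\top q_{\kappa(l)}$.

We have $\widehat q_i=mG^+X_iY_i$, and $\kappa^{-1}(i)$ is uniform on $[m]$. Therefore
\[
\E[x^\top\widehat q_i\,|\,\cM]=m\cdot\frac1m\sum_l\alpha_l\,z_l^\top q_i=x^\top q_i .
\]
For the deviation bound, write
\[
x^\top\widehat q=F(\kappa)+\sum_l\alpha_l\big(Y_{\kappa(l)}-z_l^\top q_{\kappa(l)}\big),\qquad F(\kappa)=\sum_l\alpha_l\,z_l^\top q_{\kappa(l)} .
\]
Consider the Doob martingale of $x^\top\widehat q$ obtained by revealing $\kappa(1),\dots,\kappa(m)$ and then $Y_{\kappa(1)},\dots,Y_{\kappa(m)}$. Given $\kappa(1),\dots,\kappa(l-1)$, the permutations with $\kappa(l)=i$ and those with $\kappa(l)=i'$ are put in bijection by exchanging the values $i$ and $i'$. The exchange modifies $\kappa$ at $l$ and at one position $l'>l$, so it changes $F$ by at most $R|\alpha_l|+R|\alpha_{l'}|\le2R|\alpha_l|$. Hence the $l$-th increment lies in a predictable interval of length $2R|\alpha_l|$. The $(m+l)$-th increment lies in a predictable interval of length $R|\alpha_l|$. By \eqref{eq:alpha}, the squared lengths add up to at most $5R^2$, and Proposition~\ref{pr:azuma} gives the claim.

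Finally, $x^\top\bar q\in[0,R]$ and $\Gamma-R\ge2R\sqrt L$. Clipping therefore moves $x^\top\widehat q$ by at most $(|x^\top(\widehat q-\bar q)|-2R\sqrt L)_+$. On $\mathscr C$, the conditional mean of this quantity is at most
\[
\int_{2R\sqrt L}^\infty2\exp\Big(-\frac{2u^2}{5R^2}\Big)\,du\le\frac{5R}{4\sqrt L}\,e^{-8L/5}\le\Gamma\,4^{-L}.
\]
On $\mathscr C^c$ we use $|\clip_\Gamma(x^\top\widehat q)-x^\top\bar q|\le2\Gamma$. This proves \eqref{eq:bias}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cert}]
Put $m=n/L$, and let $p$ be the probability that one group of $m$ vectors covers $x$. Then $U$ certifies $x$ with probability $p^L$. If $U'$ does not cover $x$, none of its $L$ groups does, which has probability $(1-p)^L$. Part (a) follows from $p(1-p)\le1/4$.

For (b), let $U_0$ be a further independent copy of $U_1$, and let $G=\sum_{i=0}^mU_iU_i^\top$. The variables $U_i^\top G^+U_i$ are exchangeable, and their sum is the rank of $G$. By Markov's inequality, $\Prob(U_0^\top G^+U_0>1/2)\le2d/m$. If $U_0^\top G^+U_0\le1/2$, then $U_0U_0^\top\preceq G/2$, which means that $U_1,\dots,U_m$ cover $U_0$. The law of $U_0$ dominates $\rho\nu$, so a given group fails to cover $X$ with probability at most $2d/(\rho m)$. A union bound over the $L$ groups completes the proof.
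\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

The proof has four parts. We establish the stability of the policies and the law of the recorded data. We then decompose the regret, and bound separately the terms weighted by the comparator and by the learner.

\subsubsection{Stability and law of the records}

\begin{lemma}\label{lem:stab}
Let $t$ be an episode of epoch $r$. The following bounds hold surely, for all $h$, $s$ and $a$.
\begin{enumerate}
\item[(a)] For $\mu\in\{\mu_r,\mu_{r+1}\}$, we have $|\log(\pi_{t,h}(a|s)/\mu_h(a|s))|\le1/(24H)$. In particular, any product of at most $H$ such ratios lies in $[1/2,2]$, and $\Prob^{\pi_t}\le2\,\Prob^{\mu_r}$.
\item[(b)] If $t$ and $t'$ belong to the same $j$-block, then $|\pi_{t,h}(a|s)-\pi_{t',h}(a|s)|\le4\eta\Lambda n_j\,\mu_{r,h}(a|s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Because of the clipping, $|\widehat g_{B,h}|\le\Lambda|B|$ for every block $B$. Within an epoch, a pair $(s,a)$ is updated through blocks of a single length, so $\sum_t|g_{t,h}(s,a)|\le\Lambda N$ over the epoch. Moreover, if $\sum_t|g_{t,h}(s,a)|\le c$ over some period for all $a$, then $\log\pi_{t,h}(a|s)$ changes by at most $2\eta c$ over that period, normalization included. Part (a) follows with $c=2\Lambda N$, since $4\eta\Lambda N=1/\Lambda\le1/(24H)$.

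The blocks are nested. Hence the updates made after an episode of a $j$-block $B$, other than its last one, come from shorter blocks contained in $B$. We may thus take $c=\Lambda n_j$ between $t$ and $t'$. Part (b) follows from (a) and the inequality $|y-y'|\le\max(y,y')\,|\log(y/y')|$.
\end{proof}

Let $\omega_t=(Z_t,\tau_t)$ if episode $t$ is recorded and $\omega_t=\varnothing$ otherwise, and let $\cF_t=\sigma(\omega_1,\dots,\omega_t)$. The loss functions are deterministic, so everything retained by the algorithm is a function of the records. In particular, $\pi_t$ is $\cF_{t-1}$-measurable. For $r\ge2$, the policy $\mu_r$ is $\cF_{(r-2)N}$-measurable, whereas $\mu_{r+1}$, $D_{r,h}$ and $b_{r,h}$ are $\cF_{(r-1)N}$-measurable.

\begin{lemma}\label{lem:rec}
Let $t$ be an episode of epoch $r$.
\begin{enumerate}
\item[(a)] Given $\cF_{t-1}$, episode $t$ is recorded with any prescribed type with probability $\rho$. Its trajectory then has law $\Prob^{\mu_{r+1}}$ for the type $\star$, and $\Prob^{\mu_r}$ for the other types. Given $\cF_{(r-1)N}$, the records of epoch $r$ are i.i.d.
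\item[(b)] Let $B$ be a $j$-block of epoch $r$. Let $\cG_B$ be generated by the records that precede $B$, the set $I_B$, and the records $\omega_t$, $t\in B\setminus I_B$. Then $\pi_t$ is $\cG_B$-measurable for every $t\in B$. Given $\cG_B$, the trajectories $(\tau_t)_{t\in I_B}$ are i.i.d.\ with law $\Prob^{\mu_r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product in Step 2 is the density of $\Prob^\mu$ with respect to $\Prob^{\pi_t}$. Given $\cF_{t-1}$, the probability that the episode is recorded with a prescribed type and that $\tau_t$ falls in a set $S$ is therefore $\frac1L\cdot\frac12\,\Prob^\mu(S)=\rho\,\Prob^\mu(S)$. This conditional law of $\omega_t$ depends only on $(\mu_r,\mu_{r+1})$, which is fixed at the start of the epoch. This proves (a), and the last claim of (b) is a consequence.

The updates made inside $B$, before its last episode is over, use $i$-blocks $B'\subset B$ with $i<j$. They involve only records of type $i$, which lie in $B\setminus I_B$, together with the policies $\pi_t$, $t\in B'$. The measurability follows by induction on $t$.
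\end{proof}

\subsubsection{Decomposition of the regret}

For $t$ in epoch $r$, define functions $Q_{t,h}$ and $v_{t,h}$ backwards by $Q_{t,H}=\ell_{t,H}$ and
\[
v_{t,h}(s)=1-b_{r,h}(s)+\sum_a\pi_{t,h}(a|s)\,\chi_{r,h}(s,a)\,Q_{t,h}(s,a),\qquad
Q_{t,h-1}=\ell_{t,h-1}+P_{h-1}v_{t,h}.
\]
These functions are determined by $\pi_t$ and $\cF_{(r-1)N}$, and $0\le Q_{t,h}\le2H$. By (A1) and (A2), $Q_{t,h}=\phi_h^\top q_{t,h}$ for some $q_{t,h}\in\R^d$.

Regard the label $Y_{t,h}$ of Step 3 as a function of the trajectory, with $\pi_t$, $\mu_r$ and $D_{r,h}$ held fixed. Backward induction on $h$ gives the identity below, and Lemma~\ref{lem:stab}(a) gives the bounds:
\begin{equation}\label{eq:labels}
\E^{\mu_r}[Y_{t,h}\,|\,s_h,a_h]=Q_{t,h}(s_h,a_h),\qquad 0\le Y_{t,h}\le4H .
\end{equation}

We now fix a comparator $\pi^\star$ and put
\[
\Delta_{t,h}(s)=\sum_a\big(\pi_{t,h}(a|s)-\pi^\star_h(a|s)\big)\chi_{r,h}(s,a)\,Q_{t,h}(s,a).
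\]

\begin{lemma}\label{lem:dec}
For every episode $t$ of epoch $r$,
\[
V_t(\pi_t)-V_t(\pi^\star)\le\sum_{h=1}^H\E^{\pi^\star}\big[\Delta_{t,h}(s_h)-b_{r,h}(s_h)\big]
+\sum_{h=1}^H\E^{\pi_t}\big[b_{r,h}(s_h)+2H\big(1-\chi_{r,h}(s_h,a_h)\big)\big].
\]
\end{lemma}

\begin{proof}
We drop the indices $t$ and $r$ from $v$, $Q$, $b$ and $\chi$. For any policy $\pi$ and $h<H$, we have $\E^\pi[(Q_h-\ell_{t,h})(s_h,a_h)]=\E^\pi[v_{h+1}(s_{h+1})]$. Telescoping gives
\[
\int v_1\,dP_0=V_t(\pi)+\sum_h\E^\pi\big[v_h(s_h)-Q_h(s_h,a_h)\big].
\]
For $\pi=\pi_t$, the $h$-th term of the sum equals $\E^{\pi_t}[1-b_h-(1-\chi_h)Q_h]$. For $\pi=\pi^\star$, it equals $\E^{\pi^\star}[1-b_h+\Delta_{t,h}-(1-\chi_h)Q_h]$. Subtract the two identities and use $0\le Q_h\le2H$.
\end{proof}

Let $\cT$ be the union of the complete epochs $r\ge2$, and let $r(t)$ be the epoch of $t$. At most $2N$ episodes lie outside $\cT$, and they contribute at most $2NH$ to the regret.

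\subsubsection{The regret at a fixed state}

\begin{proposition}\label{pr:state}
For every $h\in[H]$ and every $s\in\mathcal S$,
\[
\E\sum_{t\in\cT}\big(\Delta_{t,h}(s)-b_{r(t),h}(s)\big)\le\frac{\log A}\eta+14HL^3 .
\]
\end{proposition}

\begin{proof}
We omit $h$ and $s$ from the notation. We write $\sum_{B,a}$ for the sum over all actions $a$ and all blocks $B\subset\cT$, of all lengths. For a block $B$ in epoch $r$, let $t_B$ be its last episode and let $\xi_B(a)=\ind\{D_r(a)=|B|\}$. An epoch contains $N/n_j$ blocks of length $n_j$, so the definitions of $b_r$ and $\eta$ give
\begin{equation}\label{eq:count}
\eta\Lambda^2\sum_{B,a}\xi_B(a)\,\mu_{r(t_B)}(a)\,|B|^2=\frac14\sum_{t\in\cT}b_{r(t)} .
\end{equation}

\emph{Exponential weights.} No update occurs in the first epoch, so the policy is uniform at the start of $\cT$. Also $\eta|g_t|\le\eta\Lambda N\le1$. We apply Lemma~\ref{lem:hedge}, and bound its quadratic term using $|\widehat g_B|\le\Lambda|B|$, $\pi_{t_B}\le2\mu_r$ and \eqref{eq:count}. This yields
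\begin{equation}\label{eq:s1}
S_1:=\sum_{B,a}\xi_B(a)\big(\pi_{t_B}(a)-\pi^\star(a)\big)\widehat g_B(a)\le\frac{\log A}\eta+\frac12\sum_{t\in\cT}b_{r(t)} .
\end{equation}

\emph{Removing the estimator.} Fix a block $B$ in epoch $r$ and an action $a$. Let $\mathscr C$ be the event that $(X_t)_{t\in I_B}$ covers $\phi(s,a)$. By Lemma~\ref{lem:rec}(b), the functions $Q_t$, $t\in B$, are $\cG_B$-measurable. By the same lemma and \eqref{eq:labels}, the pairs $(X_t,Y_t)_{t\in I_B}$ satisfy, given $\cG_B$, the assumptions of Section~\ref{sec:single} with $R=4H$ and $\mathcal X$ the image of $\phi_h$. Multiplying \eqref{eq:bias} by $|I_B|/\rho\le|B|/\rho$, we get
\begin{equation}\label{eq:cond}
\Big|\E[\widehat g_B(a)\,|\,\cG_B]-\frac1\rho\sum_{t\in I_B}Q_t(a)\Big|\le\Lambda|B|\big(4^{-L}+2\,\Prob(\mathscr C^c\,|\,\cG_B)\big).
\end{equation}
If $I_B$ is empty, the left-hand side vanishes and \eqref{eq:cond} still holds.

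Let $\nu$ be the law of $\phi_h(s_h,a_h)$ under $\Prob^{\mu_r}$. Consider the vectors $U_1,\dots,U_{|B|}$ of Step 1, and the vectors equal to $X_t$ for $t\in I_B$ and to $0$ for $t\in B\setminus I_B$. By Lemma~\ref{lem:rec}(a), given $\cF_{(r-2)N}$ all these vectors are independent with law $(1-\rho)\delta_0+\rho\nu$. If $\xi_B(a)=1$, then $(U_1,\dots,U_{|B|})$ certifies $\phi(s,a)$. Proposition~\ref{pr:cert}(a) therefore gives
\begin{equation}\label{eq:fail}
\E\big[\xi_B(a)\ind_{\mathscr C^c}\,\big|\,\cF_{(r-2)N}\big]\le4^{-L}.
\end{equation}
Now define
\[
S_2=\sum_{B,a}\xi_B(a)\big(\pi_{t_B}(a)-\pi^\star(a)\big)\frac1\rho\sum_{t\in I_B}Q_t(a).
\]
The factor $\xi_B(a)(\pi_{t_B}(a)-\pi^\star(a))$ is $\cG_B$-measurable. Its absolute value is at most $\xi_B(a)(2\mu_r(a)+\pi^\star(a))$, and $\mu_r$ is $\cF_{(r-2)N}$-measurable. By \eqref{eq:cond} and \eqref{eq:fail}, the pair $(B,a)$ thus contributes at most $3\Lambda|B|4^{-L}\,\E[2\mu_r(a)+\pi^\star(a)]$ to $|\E S_1-\E S_2|$. The lengths of all blocks add up to at most $LT$, and $4^{-L}\le1/(16T^2)$. Hence
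\begin{equation}\label{eq:s2}
|\E S_1-\E S_2|\le9\Lambda LT\,4^{-L}\le14HL^3 .
\end{equation}

\emph{Removing the delay.} Let
\[
S_3=\sum_{B,a}\xi_B(a)\sum_{t\in B}\frac{\ind\{t\in I_B\}}\rho\big(\pi_t(a)-\pi^\star(a)\big)Q_t(a).
\]
We have $Q_t/\rho\le4HL\le\Lambda/4$. Lemma~\ref{lem:stab}(b) and \eqref{eq:count} then give
\begin{equation}\label{eq:s3}
|S_3-S_2|\le\sum_{B,a}\xi_B(a)\cdot|B|\cdot4\eta\Lambda|B|\,\mu_{r(t_B)}(a)\cdot\frac\Lambda4=\frac14\sum_{t\in\cT}b_{r(t)} .
\end{equation}

\emph{Removing the thinning.} For $t\in B$, the quantities $\xi_B(a)$, $\pi_t$ and $Q_t$ are $\cF_{t-1}$-measurable, and $\Prob(t\in I_B\,|\,\cF_{t-1})=\rho$. Moreover, $\sum_{B\ni t}\xi_B(a)=\chi_{r(t)}(a)$. It follows that $\E S_3=\E\sum_{t\in\cT}\Delta_t$. Combining this identity with \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3} proves the proposition.
\end{proof}

\subsubsection{The cost borne by the learner, and end of the proof}

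\begin{lemma}\label{lem:cost}
For every $t\in\cT$, with $r=r(t)$, and every $h\in[H]$,
\[
\E\,\E^{\pi_t}\big[b_{r,h}(s_h)+2H\big(1-\chi_{r,h}(s_h,a_h)\big)\big]\le\frac{16\,dL^3(H+L)}N .
\]
\end{lemma}

\begin{proof}
The integrand is nonnegative. By Lemma~\ref{lem:stab}(a), we may replace $\pi_t$ by $\mu_r$ at the price of a factor $2$. Condition on $\cF_{(r-2)N}$, and let $D=D_{r,h}(s_h,a_h)$, where the trajectory is a fresh one drawn from $\Prob^{\mu_r}$. Its feature $\phi_h(s_h,a_h)$ has law $\nu$ and is independent of the vectors $U_i$ of Step 1. Proposition~\ref{pr:cert}(b) with $\rho=1/(2L)$ gives $\Prob(D>n_j)\le4dL^3/n_j$ for $0\le j\le J$. Therefore $\Prob(D=\infty)\le4dL^3/N$ and
\[
\E\big[D\,\ind\{D<\infty\}\big]\le n_0+\sum_{j=1}^Jn_j\,\Prob(D>n_{j-1})\le L+8JdL^3\le8dL^4 .
\]
By the definition of $b_{r,h}$, the mean of $b_{r,h}(s_h)$ is $N^{-1}\E[D\,\ind\{D<\infty\}]$. The quantity to be bounded is thus at most $2(8dL^4+8HdL^3)/N$.
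\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Sum Lemma~\ref{lem:dec} over $t\in\cT$ and take expectations. The law of $s_h$ under $\Prob^{\pi^\star}$ is not random, so Proposition~\ref{pr:state} can be integrated against it. Together with Lemma~\ref{lem:cost}, this gives
\[
\Reg_T\le2NH+\frac{H\log A}\eta+14H^2L^3+\frac{16\,H(H+L)L^3\,dT}N .
\]
Since $1/\eta=2304\,H^2L^3N$ and $L^3\log A\ge1$, we obtain \eqref{eq:full}.

Put $M=\sqrt{(H+L)dT\log A}$, and note that $M\ge1$. If $L\le N^\star\le T$, the chosen $N$ lies in $(N^\star/2,N^\star]$. The three terms of \eqref{eq:full} are then at most $193$, $384$ and $14$ times $H^2L^3M$, which proves \eqref{eq:main}. In the remaining cases we use $\Reg_T\le HT$. If $N^\star<L$, then $\sqrt T\le12HL\sqrt{\log A}$, so $HT\le12H^2LM$. If $N^\star>T$, then $HT\le HN^\star\le M$.

It remains to count the operations. The algorithm stores the integers $|I_B|$, the vectors $\widehat q_{B,h}$, and the Gram matrices of the groups used in Step 1, of which there are at most $L^2$ for each epoch and stage. Policies are evaluated only at visited states. For a given $(h,s,a)$, each of the at most $T/L$ past epochs requires at most $L^2$ semidefiniteness tests to find $D_{r,h}(s,a)$, and at most $N/L$ inner products to obtain the updates. This takes $O(TLd^3)$ operations and yields $\pi_t$, $\mu_r$, $\mu_{r+1}$ and $b_{r,h}$ at $s$ once it is done for all $a$. There are $THA$ such triples, and the cost of forming the stored quantities is of smaller order.
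\end{proof}

\subsection{Proofs of the remaining statements}

\begin{proof}[Proof of Corollary~\ref{cor:net}]
Let $A'=(2T+1)^d$, so that $\log A'\le dL$. If $A\le A'$, the claim follows from \eqref{eq:main}.

Otherwise, for each $(h,s)$, equip the span of the vectors $\phi_h(s,a)$, $a\in[A]$, with the norm whose unit ball is their symmetric convex hull. This norm is the value of a linear program. Select greedily a maximal set of actions whose features are at mutual distances larger than $1/T$. By a comparison of volumes, this set has at most $A'$ elements. Every action has a representative in it within distance $1/T$. We run the algorithm on the MDP restricted to the selected actions, repeating some of them so as to have exactly $A'$. This MDP satisfies (A1) and (A2).

Given $\pi^\star$, let $\pi'$ be the policy that draws an action from $\pi^\star$ and plays its representative. The action-value functions of $\pi^\star$ in episode $t$ are linear in $\phi_h$ and take values in $[0,H]$. They thus differ by at most $H/T$ between an action and its representative. The telescoping argument of Lemma~\ref{lem:dec}, applied to these functions along $\pi'$, gives $V_t(\pi')-V_t(\pi^\star)\le H^2/T$. Summing over $t$ and using \eqref{eq:main} for the restricted MDP completes the proof.
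\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:low}]
Let $S=\lfloor(d-1)/k\rfloor$ and $\varepsilon=\frac14\sqrt{S/T}$, so that $\varepsilon k\le1/4$. At every stage, the state is uniform on $[S]$ and independent of the past. We map the actions onto $\{-1,1\}^k$ and take $\phi_h(s,a)=(1,e_s\otimes a)$, padded with zeros. Losses vanish for $h\ge2$.

Draw $\sigma$ uniformly from $\{-1,1\}^{S\times k}$. Independently for each $t$ and $s$, draw an index $i$ uniformly from $[k]$ and then a sign $\zeta$ with mean $\varepsilon k\sigma_{s,i}$. Put $\ell_{t,1}(s,a)=(1+\zeta a_i)/2$. Assumptions (A1) and (A2) hold, and the observed loss is a Bernoulli variable with mean $(1+\varepsilon\sum_i\sigma_{s,i}a_i)/2\in[3/8,5/8]$. Compared with the action $-\sigma_s$, each coordinate such that $a_i=\sigma_{s,i}$ costs $\varepsilon$ on average.

Flipping $\sigma_{s,i}$ changes the mean by $\varepsilon$ in state $s$ and nowhere else. The Kullback--Leibler divergence between the two laws of the interaction is therefore at most $(T/S)\cdot\frac{64}{15}\varepsilon^2=\frac4{15}$. By Pinsker's inequality, their total variation distance is at most $1/2$. Hence, in every episode, each coordinate is wrong with probability at least $1/4$. The average regret is at least $Tk\varepsilon/4=k\sqrt{ST}/16$, and some realization of the losses attains this value. We conclude using $Sk\ge(d-1)/2$.
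\end{proof}

\appendix
\section{Azuma--Hoeffding inequality}

We use the following form of the inequality of \citet{Hoe63} and \citet{Azu67}.

\begin{proposition}\label{pr:azuma}
Let $M_0,\dots,M_n$ be a martingale. Assume that, given the past, $M_i-M_{i-1}$ lies in an interval of length $c_i$, where the numbers $c_i$ are deterministic and $\sum_ic_i^2\le c^2$. Then $\Prob(|M_n-M_0|>u)\le2\exp(-2u^2/c^2)$ for all $u>0$.
\end{proposition}

\begin{proof}
Applying Hoeffding's lemma conditionally to each increment gives $\E\exp(\lambda(M_n-M_0))\le\exp(\lambda^2c^2/8)$ for all $\lambda\in\R$. Use Markov's inequality with $\lambda=\pm4u/c^2$.
\end{proof}

\end{document}
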